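\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\mult}{\operatorname{mult}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathsf T}\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}\newcommand{\cN}{\mathcal N}
\newcommand{\nn}{\mathsf n}
\title[Rates in the spatial deterministic equivalent]{Rates in the Spatial
Deterministic Equivalent for Random Skew-Kernel Matrices}
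\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Zhao proved that a random skew-kernel matrix tracks the spatially weighted
roots of its mean characteristic polynomial exactly when its row energies
concentrate on common projections. We give a nonasymptotic form of this
equivalence, assuming only independent centered isotropic rows. The worst
trace-norm error over all spatial covariances, kernels and scales is bounded
from both sides in terms of one sequence of row deviations. The bounds always
agree up to logarithms, and they agree up to constants for polynomially growing
deviations. The comparison has exponential tails and extends from smooth
responses to singular-value counts. Both errors are at most a constant times
the square root of the projection statistic, and this modulus is optimal.
Under a variance bound for quadratic forms the Kolmogorov distance to the root
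law is $O(\log d/d)$ for all inputs. This order is attained by every such row
law on an infinite-dimensional space.
\end{abstract}
\maketitle

\section{The quantitative spatial equivalent}
How closely does a random alternating form follow the roots of its mean
characteristic polynomial? We answer in terms of the rows alone, uniformly in
the two deterministic inputs.

We use the model of \cite{Z1}. Let $X_1,\dots,X_d$ be independent centered
isotropic cylindrical rows on a real separable Hilbert space $\mathcal H$, with
$d\ge2$ and $\dim\mathcal H\ge2$. The \emph{inputs} are a real symmetric
$d\times d$ matrix $Q\succeq0$ and a real skew-adjoint Hilbert--Schmidt
operator $K$. With $w_t(s)=t^2s^2/(1+t^2s^2)$ put
\begin{gather*}
 A=Q^{1/2}XKX^{\T}Q^{1/2},\qquad D(t)=\det(I+tA),\\
 W(t)=w_t(|A|),\qquad N(t)=\E[D(t)W(t)]/\E D(t).
\end{gather*}
The entries of $A$ are $L^2$ limits over spectral truncations of $K$. If
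$\sigma_j$ lists the singular values of $K$, once for each pair, then by
\cite[Proposition~1.3]{Z1}
\begin{equation}\label{eq:mean}
 \E\det(Z-iA)=\prod_j(1-\sigma_j^2\partial_y^2)\det(Z+yQ)\Big|_{y=0}.
\end{equation}
By the same proposition, $\E\det(x-iA)$ has real roots $\alpha$, symmetric
about zero, and there are $B_\alpha\succeq0$ with $\sum B_\alpha=I$ and
$\tr B_\alpha=\mult(\alpha)$ such that
\[
 \mathcal R(z):=\frac{\E\operatorname{adj}(z-A)}{\E\det(z-A)}
 =\sum_\alpha\frac{B_\alpha}{z+i\alpha},\qquad
 N(t)=\sum_\alpha w_t(\alpha)B_\alpha .
\]
Let $\nn(s)$ count the singular values of $A$ above $s$, and let $\bar\nn(s)$
count the roots with $|\alpha|>s$, both with multiplicity. Our two errors are
\[
 \cE=\sup_{Q,K,t}\|\E W(t)-N(t)\|_1,\qquad
 \mathcal K=\sup_{s\ge0}|\nn(s)-\bar\nn(s)| .
\]
Here $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|$ are the unnormalized trace,
Hilbert--Schmidt and operator norms. Thus $\mathcal K/d$ is the Kolmogorov
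distance between the sample law and the root law.

Put $\psi(u)=|u|^2/(1+|u|)$. This function is convex, is at most
$\min(|u|,|u|^2)$, and satisfies $\psi(\omega u)\le\omega^2\psi(u)$ for
$\omega\ge1$. With $P$ ranging over orthogonal projections on $\mathcal H$ and
$S$ over sets of rows, define
\begin{gather*}
 \delta_k=\sup_{|S|=k,\ \rank P\le k}\ \frac1k\sum_{i\in S}
   \E\,\psi\Big(\frac{\|PX_i\|^2-\rank P}{k}\Big),\\
 \Lambda=1+\max_{k\le d}k\delta_k,\qquad
 \ell=\log(ed)+\sum_{k\le d}\delta_k,\qquad
 \eps=\sup_{\rank P\le d}\frac1{d^2}\sum_{i\le d}\E\big|\|PX_i\|^2-\rank P\big|.
\end{gather*}
Along a sequence of dimensions, condition (PC) of \cite{Z1} is equivalent to
$\eps\to0$, as one sees by discarding small ranks and splitting large ones.
Theorem~1.1 of \cite{Z1} shows that (PC) is equivalent to $\cE=o(d)$. It also
gives almost-sure tracking of spatial tests and weak tracking of the root law,
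all without rates. Below, $C$ and $c$ denote positive absolute constants.

\begin{theorem}[Two-sided spatial comparison]\label{thm:main}
For independent centered isotropic rows, $\cE\le C\ell$. For all inputs, every
real symmetric contraction $B$ and every $m\ge C\ell$,
\begin{equation}\label{eq:tail}
 \PP\Big\{\sup_{t>0}\big|\tr B\{W(t)-N(t)\}\big|>m\Big\}\le e^{-cm}.
\end{equation}
Conversely, if $\dim\mathcal H\ge d$, then
\begin{equation}\label{eq:converse}
 1+\cE\ge\frac{c\,\Lambda}{\log(2+\ell/\Lambda)} .
\end{equation}
\end{theorem}

Always $\ell\le\Lambda\log(ed)$, so the two bounds differ by at most a factor
of order $\log d\,\log\log d$. They determine the order of $1+\cE$ whenever
$\ell=O(\Lambda)$. For example, independent identically distributed coordinates
with tail index $\beta\in(2,4)$ give $\cE/d\asymp d^{1-\beta/2}$
(Section~\ref{sec:converse}). By \cite[Theorem~1.2]{Z1}, $N(t)$ is within $4$
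in trace norm of an explicit function of $Q$, which may therefore replace it.

The second theorem treats sharp cutoffs. One of its cases uses the condition
\begin{equation}\tag{QC4}\label{eq:qc}
 \Var(X_i^*TX_i)\le\kappa\|T\|_2^2\qquad(T\text{ real symmetric of finite rank}).
\end{equation}

\begin{theorem}[Counts and optimal moduli]\label{thm:count}
Let $\ell_*=d\sqrt\eps$. Under \eqref{eq:qc} one may instead take
$\ell_*=(1+\kappa)\log(ed)$. Then $\ell\le C\ell_*$, and for all inputs and all
$m\ge C\ell_*$,
\begin{equation}\label{eq:count}
 \PP\{\mathcal K>m\}\le e^{-cm}.
\end{equation}
Both choices are optimal in the following sense.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every even $r\in[d^{2/3},d]$ there are rows with $d\sqrt\eps\le2r$,
$\cE\ge r/2$ and $\sup_{Q,K}\E\mathcal K\ge r/2$.
\item If $\dim\mathcal H=\infty$ and $d\ge C$, then all rows satisfying
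\eqref{eq:qc} have $\sup_{Q,K}\E\mathcal K\ge c\log d$.
\end{enumerate}
\end{theorem}

By Borel--Cantelli, both normalized errors are almost surely $O(\sqrt\eps)$
under any coupling of the dimensions. This recovers the sufficiency part of
\cite[Theorem~1.1]{Z1}, with a rate and with Kolmogorov distance in place of
weak convergence. Under \eqref{eq:qc} the rate is $(1+\kappa)\log d/d$.

One question is left open. We expect $1+\cE\asymp\Lambda$ whenever
$\dim\mathcal H\ge d$, but we prove this only when $\ell=O(\Lambda)$. In
particular, under \eqref{eq:qc} the logarithm is necessary for $\mathcal K$,
and we do not know whether it can be removed for $\cE$.

The response rates in \cite[Propositions~B.3 and~B.5]{Z1} concern the ordinary
trace. They are $d^{-1/2}$ under \eqref{eq:qc}, for $Q=I$ and bounded windows
of kernels, and $(\log d)^2/d$ for Gaussian rows. Conditional mean polynomials
for Gaussian rows are studied in \cite{Z2}, and limit laws for commutators of
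data matrices in \cite{HP}. For sample covariance matrices, Yaskov \cite{Y}
found the qualitative projection criterion, and \cite{FMPW,MM} prove local laws
on regular domains when quadratic forms have all moments under control. The
order $\log d$ for a maximal counting error is known for unitary ensembles
\cite{CFLW}. Our proof reveals one row at a time while moving a regularization
parameter. This idea comes from the barrier method \cite{BSS,SV}, the
martingale of Cheng and Montanari \cite{CM}, and random characteristics
\cite{vSW}. The stability of the mean is the argument of \cite{LS,MSS}. Here
the Schwarz--Pick lemma lets a single estimate cover both the sample and its
mean polynomial, with no condition on the two spectra.

\section{Stable polynomials and row insertion}
Until the last paragraph of Section~\ref{sec:flow}, let $Q\succ0$ and let $K$
have finite rank $n>0$. Restrict $K$ and the rows to the range of $K$, which
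gives vectors $x_i\in\mathbb R^n$. This does not increase $\delta_k$, $\eps$ or
$\kappa$. On $\mathbb C^d\oplus\mathbb C^n$ let $\Pi$ project onto the second
summand. For $l\le d$ put $E_l=e_le_l^{\T}$, and let $\Pi_F=\sum_{l\in F}E_l$.
Write $\Re L=(L+L^*)/2$ and
\[
 \cC=\{L:\Re L\succ0\},\qquad \|H\|_L=\|(\Re L)^{-1/2}H(\Re L)^{-1/2}\| .
\]
If $H_i=R_i^{1/2}V_iR_i^{1/2}$ with $\|V_i\|\le1$, $R_i\succeq0$ and
$\sum R_i\preceq\Re L$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
 \Big\|\sum w_iH_i\Big\|_L\le\max|w_i| .
\end{equation}
We write $\partial_H$ for the derivative in direction $H$, and
$\partial_l=\partial_{E_l}$.

\begin{lemma}[Schwarz--Pick estimates]\label{lem:sp}
Let $h$ be holomorphic on $\cC$ with $\Re h\ge0$. Then
$|\partial_Hh(L)|\le\|H\|_L\Re h(L)$. If $\|L'-L\|_L\le1/2$, then
\begin{gather*}
 |h(L')-h(L)|\le4\|L'-L\|_L\Re h(L),\\
 |\partial_{H_1}\cdots\partial_{H_j}h(L')|\le C\Re h(L)\prod_i\|H_i\|_L
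 \qquad(1\le j\le3).
\end{gather*}
\end{lemma}
\begin{proof}
A holomorphic $\phi$ on the unit disk with $\Re\phi\ge0$ satisfies
$|\phi(w)-\phi(0)|\le2|w|\Re\phi(0)/(1-|w|)$. Let $R=\Re L$ and
$H=R^{1/2}VR^{1/2}$ with $\|V\|\le1$. The map
$w\mapsto L-R+R^{1/2}(I+wV)(I-wV)^{-1}R^{1/2}$ sends the disk into $\cC$ and
has derivative $2H$ at zero. This gives the first bound. The disks
$w\mapsto L+wH$ give the second, and they give $|h-h(L)|\le6\Re h(L)$ within
distance $3/4$ of $L$. Cauchy's estimate gives the third.
\end{proof}

For a set $J$ of rows put
\[
 \mathcal X_J=\sum_{i\in J}(e_ix_i^{\T}-x_ie_i^{\T}),\qquad
 f_J(L)=\det(L+\mathcal X_J),\qquad \bar f_J=\E f_J .
\]
Let $\E_l$ denote expectation over $x_l$.

\begin{lemma}[Insertion of a row]\label{lem:stable}
Let $f$ be $f_J$ or $\bar f_J$, and put $g_l=\partial_lf/f$. On $\cC$ we have
$f\ne0$, $\Re g_l>0$ and $\Re\partial_\Pi\log f\ge0$. Also
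$1/g_l(L-\zeta E_l)=1/g_l(L)-\zeta$. For $l\notin J$ let $f^+$ be the
corresponding polynomial for $J\cup\{l\}$. Then
\[
 \partial_lf^+=\partial_lf,\qquad f^+=(1+\partial_l\partial_\Pi)f+\eta_lf .
\]
For the mean, $\eta_l=0$. For the sample, $\eta_l=q_l-\E_lq_l$, where
$G=(L+\mathcal X_J)^{-1}$ and
\begin{equation}\label{eq:q}
 q_l=(1+x_l^{\T}Ge_l)(1-e_l^{\T}Gx_l)+G_{ll}\,x_l^{\T}Gx_l .
\end{equation}
\end{lemma}
\begin{proof}
Suppose a polynomial $f$ has no zeros on $\cC$, and let $H\succeq0$. The zeros
of $v\mapsto f(L+vH)$ have negative real part, so $\Re\partial_H\log f\ge0$.
For our polynomials $g_l(sI)\sim1/s$ as $s\to\infty$. The minimum principle
then gives $\Re g_l>0$, so $\partial_lf$ has no zeros either. The identity for
$1/g_l$ holds because $f$ is affine in $L_{ll}$.

The sample polynomial has no zeros because $\Re\mathcal X_J=0$. The minor
$\partial_lf^+$ does not involve $x_l$. The determinant lemma gives
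$f^+/f=q_l$, and centering and isotropy give
\[
 \E_lq_l=1+G_{ll}\tr\Pi G-(G\Pi G)_{ll}=(1+\partial_l\partial_\Pi)f/f .
\]
Averaging over the rows in $J$ gives the identities for the mean. For the mean,
$f^+=\partial_lf\cdot(1/g_l+\partial_\Pi\log\partial_lf)$. The second factor
has positive real part, so nonvanishing follows by induction on $|J|$.
\end{proof}
The polynomials $f$ and $\partial_lf$ are positive at real points of the convex
set $\cC$. We take the branches of their logarithms that are real there.

\section{A characteristic driven by the rows}\label{sec:flow}
We first check that $\ell\le C\ell_*$. Under \eqref{eq:qc},
$\delta_k\le\kappa/k$. In general $\delta_k\le\min(2,\eps d^2/k^2)$, which sums
to at most $Cd\sqrt\eps$. For any $x\in\mathbb R^2$, at least a third of the
unit vectors $v$ satisfy $|\langle x,v\rangle^2-1|\ge1/2$. Hence
$\eps\ge1/(6d)$, and $\log(ed)\le Cd\sqrt\eps$.

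Let $\lambda_j$ be the eigenvalues of $iA$. All our upper bounds follow from
the next statement.

\begin{proposition}[Comparison at one spectral parameter]\label{prop:local}
Let $\Re z>0$, let $B$ be a complex contraction, and let
$m\ge C\min\{\ell|z|^2/(\Re z)^2,\ \ell_*\}$. For all inputs, with probability
at least $1-e^{-cm}$,
\begin{multline}\label{eq:local}
 \Re z\,\big|\tr B\{(z-A)^{-1}-\mathcal R(z)\}\big|\\
 +\Big|\sum_j\arg(z+i\lambda_j)-\sum_\alpha\mult(\alpha)\arg(z+i\alpha)\Big|\le m .
\end{multline}
\end{proposition}
It suffices to prove this with $Cm$ on the right. Both $A$ and its mean
polynomial have at most $\min(d,n)$ nonzero eigenvalues or roots, so the left
side is at most $C\min(d,n)$. We may therefore assume $m<\min(d,n)$.

\subsection{The flow}
Put $L_*=zQ^{-1}\oplus(-K^{-1})$ and
$\cB=(\Re z)\,Q^{-1/2}BQ^{-1/2}\oplus0$. There are $\zeta,y_0$ with positive
real parts such that
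\begin{equation}\label{eq:start}
 \zeta=\tr(y_0-K^{-1})^{-1},\qquad y_0=\tr(zQ^{-1}+\zeta)^{-1}+m/a,\qquad a:=\Re\zeta .
\end{equation}
To see this, replace $m/a$ by a parameter $s>0$. The composite map for $y_0$ is
holomorphic and sends the right half-plane into a compact subset of itself. It
has a unique fixed point, which is continuous in $s$. As $s\downarrow0$, $\zeta$
stays bounded, since $\zeta\to\infty$ would force $y_0\to0$ and then
$\zeta\to0$. As $s\to\infty$, $s\zeta\to n>m$. So $s\Re\zeta=m$ for some $s$.

We run two flows, one with $f=f_J$ and one with $f=\bar f_J$. A state consists
of a set $J$ of revealed rows and a number $y$ with $b:=\Re y>0$. Write $F$ for
the complement of $J$, $k=|F|$, and
\[
 L=L_*+\zeta\Pi_F+y\Pi,\qquad u=\partial_\Pi\log f-\zeta .
\]
Both flows start at $(\varnothing,y_0)$. A step selects $l\in F$ and moves to
\[
 J^+=J\cup\{l\},\qquad y^+=y-g_l(L).
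\]
We follow four errors:
\begin{align*}
 Y_1&=b\,u(L),& Y_2&=a\Big(\sum_{l\in F}g_l(L)-y\Big)+m,\\
 Y_3&=\partial_{\cB}\log f(L)-c_3,& Y_4&=\Im\{\log f(L)-\zeta y\}-c_4 .
\end{align*}
By \eqref{eq:start}, $Y_1$ and $Y_2$ vanish at the start. Choose $c_3,c_4$ so
that $Y_3,Y_4$ do too. These constants are the same for both flows.

Put $\langle w\rangle=(1+|w|^2)^{1/2}$ and $\Phi=\sum_i\langle Y_i\rangle$.
Call a state \emph{regular} if $\Phi<\gamma m$, where $\gamma\le1/10$ is an
absolute constant chosen below. In a regular state, with all functions
evaluated at $L$,
\begin{equation}\label{eq:regular}
 ab\ge\frac m2+a\sum_{l\in F}\Re g_l,\qquad |u|\le\frac a5,\qquad
 a|g_l|^2\le\Re g_l\quad(l\in F).
\end{equation}
The first two bounds come from $Y_2$ and $Y_1$. The third holds because
$L-\zeta E_l\in\cC$, so that $\Re(1/g_l)\ge a$. In particular $|g_l|\le1/a$,
and the set
\[
 F_0=\{l\in F:\Re g_l(L)\le2b/k\}
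\]
has at least $k/2$ elements.

Let $\vartheta_l$ be the average of $\E_l\psi(\eta_l(L'))$ over the torus
\begin{equation}\label{eq:torus}
 L'=L+w_1b\Pi+w_2a\Pi_F+w_3\cB,\qquad |w_1|=|w_2|=|w_3|=1/2 .
\end{equation}
By \eqref{eq:cs}, $\|L'-L\|_L\le1/2$. In a regular state we select the first
$l\in F_0$ that minimizes $\vartheta_l$. This choice depends only on the
revealed rows, so the other rows remain independent with their original laws.

\subsection{One step}
The constants in the next two lemmas do not depend on $\gamma$.

\begin{lemma}[Drift and noise]\label{lem:step}
In a regular state write $g=g_l(L)$, $u=u(L)$ and $\rho=\Re g/b$. Then
$Y_i^+=Y_i^\circ+\cN_i$, where $Y_i^\circ$ does not depend on $x_l$ and
\[
 \sum_i\langle Y_i^\circ\rangle\le\Phi+C(\rho+|gu|^2),\qquad
 |\cN_i|\le C,\qquad |\E_l\cN_i|+\E_l|\cN_i|^2\le C\vartheta_l .
\]
In the mean flow $\cN_i=0$.
\end{lemma}
\begin{proof}
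By \eqref{eq:regular}, $\rho\le|g|/b\le2/m$, $a|g|^2/b\le\rho$ and
$|gu|\le1/5$. Put $\tilde L=L-g\Pi$, so that $L^+=\tilde L-\zeta E_l$ and
$b^+=(1-\rho)b$. The directions
\[
 H_1=b^+\Pi,\qquad H_2=a\Pi_{F\setminus\{l\}},\qquad H_3=\cB
\]
satisfy \eqref{eq:cs} at $L^+$, hence also at $\tilde L$, $L-\zeta E_l$ and
$L$. With $\Delta_i=\partial_{H_i}\log f^+(L^+)-\partial_{H_i}\log f(L)$, the
definitions give
\[
 Y_1^+=(1-\rho)Y_1+\Delta_1,\qquad Y_2^+=Y_2+\Delta_2,\qquad Y_3^+=Y_3+\Delta_3 .
\]
For $L'$ near $\tilde L$, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:ratio}
 \phi(L'):=\frac{f^+(L'-\zeta E_l)}{f(L')}
 =\frac{g_l(L')}{g_l^+(L'-\zeta E_l)}=\bar\phi(L')+\eta_l(L'),
\end{equation}
where $g_l^+=\partial_lf^+/f^+$ and $\bar\phi=1+g_lu+\partial_\Pi g_l$. The
polynomial $\partial_lf^+=\partial_lf$ does not depend on $L_{ll}$, and both
$g_l$ and $g_l^+$ have positive real part. Therefore
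$\Im\{\log f^+(L^+)-\log f(\tilde L)\}$ is the principal argument of
$\phi(\tilde L)$.

\emph{Drift.} Apply Lemma~\ref{lem:sp} to $g_l$ and to $u+\zeta$. Their real
parts at $L$ are $\rho b\le|g|$ and at most $2a$. Let $H$ be one of the $H_i$.
On the segment from $L$ to $\tilde L$:
\begin{itemize}[leftmargin=*]
\item $g_l$ and $\partial_Hg_l$ are $O(|g|)$ and vary by $O(|g|^2/b)$;
\item $u$ and $\partial_Hu$ are $O(a)$ and vary by $O(a|g|/b)$;
\item $\partial_\Pi g_l$ and $\partial_H\partial_\Pi g_l$ are $O(\rho)$.
\end{itemize}
Since $a|g|^2/b\le\rho$, we obtain, with the right sides evaluated at $L$,
\begin{align*}
 \bar\phi(\tilde L)&=1+gu+O(\rho),\\
 \partial_H\bar\phi(\tilde L)&=u\,\partial_Hg_l+g\,\partial_Hu+O(\rho),\\
 \log f(\tilde L)-\log f(L)&=-g(u+\zeta)+O(\rho),\\
 \partial_H\log f(\tilde L)-\partial_H\log f(L)&=-g\,\partial_Hu+O(\rho).
\end{align*}
In particular $|\bar\phi(\tilde L)-1|\le1/2$ and
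$\partial_H\bar\phi(\tilde L)=O(1)$. Put $\xi=\eta_l/\bar\phi$. At $\tilde L$
define $\cN_i=\partial_{H_i}\xi/(1+\xi)$ for $i\le3$, and
$\cN_4=\arg\phi-\arg\bar\phi$. Expanding $1/\bar\phi$ and $\log\bar\phi$ gives
\begin{align*}
 \Delta_i&=-g^2u\,\partial_{H_i}(1/g_l+u)(L)+\cN_i+O(\rho+|gu|^2),\\
 Y_4^+&=Y_4+\cN_4+O(\rho+|gu|^2),
\end{align*}
where the error terms do not depend on $x_l$.

Now $(1/g_l+u)(L')=1/g_l(L'-\zeta E_l)+\partial_\Pi\log f(L')$ has positive
real part whenever $L'-\zeta E_l\in\cC$. Apply the first bound of
Lemma~\ref{lem:sp} at $L-\zeta E_l$, in the direction $\sum w_iH_i$ with
suitable $|w_i|=1$. This yields
\[
 \sum_{i\le3}\big|g^2u\,\partial_{H_i}(1/g_l+u)\big|
 \le|g|^2|u|\Re(1/g+u)\le\rho|Y_1|+|gu|^2 .
\]
By convexity,
$\langle(1-\rho)Y_1\rangle\le\langle Y_1\rangle-\rho|Y_1|+\rho$. The two terms
$\rho|Y_1|$ cancel. Since $\langle\cdot\rangle$ is $1$-Lipschitz, the drift
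bound follows.

\emph{Noise.} The middle expression in \eqref{eq:ratio} and Lemma~\ref{lem:sp}
give $|\partial_{H_i}\log\phi(\tilde L)|\le2$. Hence $|\cN_i|\le C$ for all
$i$. Write $\xi_i=\partial_{H_i}\xi$. The variables $\xi$ and $\xi_i$ are
centered under $\E_l$.

Let $i\le3$, so that $\cN_i-\xi_i=-\cN_i\xi$. If $|\xi|\le1/2$ and
$|\xi_i|\le1$, then $|\cN_i|\le2|\xi_i|$. Otherwise
$\psi(\xi)+\psi(\xi_i)\ge c(1+|\xi|)$. In both cases
\[
 |\cN_i-\xi_i|+|\cN_i|^2\le C\{\psi(\xi)+\psi(\xi_i)\}.
\]
Similarly $\cN_4=\arg(1+\xi)$ when $|\xi|\le1/2$, and so
$|\cN_4-\Im\xi|+\cN_4^2\le C\psi(\xi)$ always.

It remains to compare with $\vartheta_l$. The point $\tilde L$ has coordinates
$(-g/b,0,0)$ in \eqref{eq:torus}, and $|g|/b\le1/4$. Since $\eta_lf$ does not
depend on $L_{ll}$, we have
$\partial_{H_2}\eta_l=\partial_{a\Pi_F}\eta_l+ag_l\eta_l$. Cauchy's formula
therefore bounds $|\xi|$ and each $|\xi_i|$ by $C$ times the torus average of
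$|\eta_l|$. Jensen's inequality for $\psi$ finishes the proof.
\end{proof}

\subsection{The selected row}
\begin{lemma}[Cost of the selected row]\label{lem:row}
Put $\omega=2|z|/\Re z$. In a regular state of the sample flow the selected row
has $\vartheta_l\le C(1/k+\beta_k)$, where $\beta_k$ may be any of
\[
 \omega^2\delta_k,\qquad \eps d^2m^{-1/2}k^{-3/2},\qquad
 \kappa/k\quad\text{under \eqref{eq:qc}}.
\]
\end{lemma}
\begin{proof}
Fix $L'$ on the torus. Let $G=(L'+\mathcal X_J)^{-1}$, and let
$T=\Pi(G+G^{\T})\Pi/2$. The matrix $R=\Re L$ is real and satisfies
$b\Pi\preceq R\preceq2\Re L'$. We use the identities
\begin{equation}\label{eq:ward}
 \Re G=G^*(\Re L')G=G(\Re L')G^*,\qquad
 \tfrac12(G+G^{\T})=G\Sigma'G^{\T},\quad \Sigma'=\tfrac12(L'+L'^{\T}).
\end{equation}
Lemma~\ref{lem:sp} gives $|G_{ll}|\le3|g_l|$, $\Re G_{ll}\le3\Re g_l$ and
$\Re\tr\Pi G\le6a$, where $g_l=g_l(L)$. Hence, for $l\in F_0$,
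\begin{gather*}
 \|\Pi Ge_l\|^2+\|\Pi G^{\T}e_l\|^2\le C/k,\qquad \|\Pi GR^{1/2}\|_2^2\le Ca,\\
 \|T\|\le2/b,\qquad \|T\|_2\le\|\Pi G\Pi\|_2\le C\sqrt{a/b}.
\end{gather*}
By isotropy, the linear terms in \eqref{eq:q} have second moment $O(1/k)$, and
their product has first absolute moment $O(1/k)$. Put
$\bar g=\max_{F_0}|g_l|$ and $T_0=\bar gT$. Then
\begin{equation}\label{eq:reduce}
 \E_l\psi(\eta_l(L'))\le C/k+C\,\E_l\psi(x_l^{\T}T_0x_l-\tr T_0),\qquad
 \bar g\le\min\{1/a,\sqrt{2b/(ak)}\}.
\end{equation}
The matrix $T_0$ is common to all candidates. As $|F_0|\ge k/2$, it suffices to
show that the average over $l\in F$ of the last expectation is at most
$C\beta_k$.

Under \eqref{eq:qc} this follows from $\|T_0\|_2^2\le C/k$. For the other two
cases, suppose that $\|T_0\|\le\tau$ and $\|T_0\|_1\le\tau j$ with $j$ an
integer. Split the entrywise real and imaginary parts of $T_0$ into their
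positive and negative parts. Each of the four pieces is $\tau$ times a convex
combination of real projections of rank at most $j$. By convexity it is enough
to establish
\begin{equation}\label{eq:goals}
 (\tau,j)=(C\omega/k,\ k)\quad\text{for }\omega^2\delta_k,\qquad
 (\tau,j)=(C/\sqrt{mk},\ d)\quad\text{for }\eps d^2m^{-1/2}k^{-3/2}.
\end{equation}

For the first pair, let $\Sigma=(L+L^{\T})/2$ and
$\omega'=\max\{|z|/\Re z,\ |\zeta|/a,\ |y|/b\}$. By \eqref{eq:cs},
$\|\Sigma\|_L\le\omega'$. Applying \eqref{eq:ward} at $L$ itself gives
$|g_l|\le\omega'\Re g_l$. Now $y=\sum_Fg_l+(m-Y_2)/a$, and the last term has
modulus less than twice its real part. Thus $|y|/b<\max(\omega',2)$, which
means
\[
 |y|/b\le\max\{2,\ |z|/\Re z,\ |\zeta|/a\}.
\]
At the start, the same argument applied to $(y_0-K^{-1})^{-1}$ gives
$|\zeta|/a\le|y_0|/\Re y_0$. The strict inequality above then gives
$|y_0|/\Re y_0\le\omega$, and so $|\zeta|/a\le\omega$. Hence $\omega'\le\omega$
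in every regular state. It follows that $\bar g\le2\omega b/k$ and
$\|T\|_1\le\|\Sigma'\|_L\|\Pi GR^{1/2}\|_2^2\le C\omega a$. Together with
$\|T\|\le2/b$ and $\bar g\le1/a$, this gives the first pair.

For the second pair, $\|T_0\|\le C/\sqrt{abk}\le C/\sqrt{mk}$. The matrix
$\Sigma'$ is block diagonal, with second block $(y+w_1b)\Pi$. By
\eqref{eq:ward}, $T$ is a matrix of rank at most $d$ plus a matrix of trace
norm at most $C(|y|+b)a/b$. Also $|y|\le d/a+2m/a\le d/a+4b$. Therefore
$\|T\|_1\le C(d/b+a)$, and
$\|T_0\|_1\le C(d/\sqrt{mk}+1)\le Cd/\sqrt{mk}$ because $m,k\le d$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Stop each flow at its first state that is not regular. Put
$\mathcal M=\sum_i(\langle Y_i^+\rangle-\langle Y_i^\circ\rangle)$. The
function $\langle\cdot\rangle$ has gradient and Hessian of norm at most one.
Lemma~\ref{lem:step} thus gives $|\mathcal M|\le C$ and
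$\E_l\mathcal M+\E_l\mathcal M^2\le C\vartheta_l$. By Lemma~\ref{lem:row},
\[
 \Phi^+\le\Phi+C/k+C|gu|^2+\mathcal M,\qquad
 \E_le^{\mathcal M}\le\exp\big(C/k+C\min(1,\beta_k)\big).
\]
Before stopping, \eqref{eq:regular} gives $ab^+\ge ab-1\ge m/4$ and
\[
 |gu|^2\le\frac{b-b^+}{a}\,\frac{\gamma^2m^2}{b^2}
 \le\gamma^2m^2\Big(\frac1{ab^+}-\frac1{ab}\Big).
\]
These terms sum to at most $4\gamma^2m$. Fix $\gamma$ so small that
$4C\gamma^2\le\gamma/4$. For the three choices of $\beta_k$, the sum
$\sum_k\min(1,\beta_k)$ is at most
\[
 \omega^2\ell,\qquad Cm(\eps d^2/m^2)^{2/3},\qquad \kappa\log(ed),
\]
respectively. If the constant in the hypothesis on $m$ is large enough, one of
these choices gives $4+C\sum_k\{1/k+\min(1,\beta_k)\}<\gamma m/4$. The mean
flow then stays regular. The exponential supermartingale built from the
increments $\mathcal M$ shows that the sample flow stays regular with
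probability at least $1-e^{-\gamma m/2}$.

It remains to remove $y$ from a regular final state of either flow. There
$F=\varnothing$, so $|ay-m|\le m/10$. For $|h|\le1/2$ put $L_h=L_*+h\cB$.

We claim that $f(L_h)\ne0$. For the sample,
$f(Z\oplus(-K^{-1}))=\det(K^{-1})\det(Z-XKX^{\T})$, which is nonzero when
$\Re Z\succ0$. For the mean, the same function of $Z$ is a limit of zero-free
functions and is not identically zero, so Hurwitz's theorem applies. Hence
$\log f$ extends by continuity to $L_h$, and
\[
 \chi(h)=\log f(L_h)-\log f(L_h+y\Pi)+\zeta y
\]
is holomorphic. Up to a constant factor, $f(L_h+v\Pi)=\prod_j(v+\varrho_j)$
with $\Re\varrho_j\ge0$ and $\varrho_j\ne0$. With $\tau_j=y/(y+\varrho_j)$ and
principal logarithms,
\[
 \chi(h)=\sum_j\{\log(1-\tau_j)+\tau_j\}-y\,u(L_h+y\Pi).
\]
The $j$th term has imaginary part $O(|\tau_j|^2)$. By Lemma~\ref{lem:sp},
$u(L_h+y\Pi)=O(a)$. Therefore
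\[
 \sum_j|\tau_j|^2\le\frac{|y|^2}{b}\Re\partial_\Pi\log f(L_h+y\Pi)\le Cm,
\]
and $|\Im\chi|\le Cm$ on the disk. The disk estimate in the proof of
Lemma~\ref{lem:sp}, applied to $Cm+i\chi$, gives $|\chi'(0)|\le Cm$. Since
$|Y_3|+|Y_4|\le m$, both polynomials satisfy
\[
 |\partial_{\cB}\log f(L_*)-c_3|+|\Im\log f(L_*)-c_4|\le Cm .
\]
For the sample, $\partial_{\cB}\log f(L_*)=\Re z\,\tr B(z-A)^{-1}$ and
$\Im\log f(L_*)=\sum_j\arg(z+i\lambda_j)$. The branch is the right one because
both sides vanish for real $z$. For the mean, the same expressions are
$\Re z\,\tr B\mathcal R(z)$ and $\sum_\alpha\mult(\alpha)\arg(z+i\alpha)$.
Subtracting proves \eqref{eq:local}.

Finally, approximate general inputs by $Q+sI$ with $s\downarrow0$ and by
spectral truncations of $K$. Then $A$ converges in probability, and
$\mathcal R(z)$ and the roots converge by \eqref{eq:mean}. The condition on $m$
does not involve the inputs, so the bound passes to the limit. \qed

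\section{Comparison at all scales}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
At $z=1/t$ the symmetric parts of $z(z-A)^{-1}$ and $z\mathcal R(z)$ are
$I-W(t)$ and $I-N(t)$. So Proposition~\ref{prop:local} gives \eqref{eq:tail} at
each fixed $t$. Integrating this tail gives $|\tr B\{\E W(t)-N(t)\}|\le C\ell$.
The supremum over $B$ yields $\cE\le C\ell$.

For uniformity in $t$ we use the grid argument of \cite{Z1}. Splitting $B$, we
may assume $0\preceq B\preceq I$. Then $\tr BW(t)$ and $\tr BN(t)$ are
nondecreasing. Choose at most $d+1$ points of $[0,\infty]$, including both
ends, so that $\tr N$ increases by at most one between neighbors. The bound at
$t=\infty$ follows from Fatou's lemma. The supremum over $t$ exceeds the
maximum over the grid by at most one. The factor $d+1$ in the union bound is
absorbed because $\ell\ge\log(ed)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:count}]
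Let $s>0$ be neither a root nor, with positive probability, a singular value.
This excludes only countably many $s$. As $z\to-is$ from the right, the second
term of \eqref{eq:local} tends almost surely to
$\frac\pi2|\nn(s)-\bar\nn(s)|$. Hence
$\PP\{|\nn(s)-\bar\nn(s)|>m\}\le e^{-cm}$ for $m\ge C\ell_*$.

The positive roots cut $(0,\infty)$ into at most $d/2+1$ open intervals. On
each of them $\bar\nn$ is constant and $\nn$ is monotone. Both functions are
right-continuous, so $\mathcal K$ is the largest of at most $d+2$ one-sided
limits at endpoints. Fatou's lemma gives the same tail for each limit, and a
union bound finishes the proof.
\end{proof}

\section{Lower bounds}
\subsection{The converse for a given row law}\label{sec:converse}
\begin{proof}[Proof of \eqref{eq:converse}]
Let $S$ be a set of $k$ rows and let $P$ have even rank $r\in[k/10,k/4]$. Take
for $Q$ the coordinate projection onto $S$. Take $K=J_P/k$, where $J_P$ is an
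orthogonal complex structure on the range of $P$, extended by zero. Put
$\Gamma(t)=\log\E D(t)-\E\log D(t)$ and $R_i=\|PX_i\|^2/r$. Proposition~2.2 of
\cite{Z1}, applied to the rows in $S$, states that
\[
 \Gamma(1)\ge\frac{(r/k)^2}{31}\sum_{i\in S}\E(\sqrt{R_i}-1)^2 .
\]
Since $\psi(R-1)\le4(\sqrt R-1)^2$, this gives
$\sum_{i\in S}\E\psi((\|PX_i\|^2-r)/k)\le C\Gamma(1)$.

For $k>200$, a projection of rank at most $k$ is a sum of at most twelve
projections of even rank at most $k/10$ and at most one projection of rank one.
The rank-one piece contributes at most $2$ to the sum over $S$. Because
$\dim\mathcal H\ge d$, each of the other pieces is a difference of two
projections of the kind just tested. For $k\le200$ use $\delta_k\le2$. Thus
\begin{equation}\label{eq:gap}
 \Lambda\le C+C\sup\Gamma(1),
\end{equation}
where the supremum is over all these tests.

We next show that $\Gamma(t)\le Ct^2\ell$ for $t\le1$. By \eqref{eq:mean}, the
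nonzero roots are roots of $(1+\partial/k)^{r/2}(1-\partial/k)^{r/2}x^k$. The
polynomial $(1-\partial/k)^{r/2}x^k$ is a power of $x$ times a rescaled
Laguerre polynomial. Its zeros are real and at most $(1+\sqrt{r/2k})^2\le4$. So
it is positive on $(4,\infty)$, and its derivatives are nonnegative there.
Applying $(1+\partial/k)^{r/2}$ keeps it positive. By symmetry all roots lie in
$[-4,4]$.

Proposition~\ref{prop:local} with $B=I$ gives
\[
 |\E\tr(z-A)^{-1}-\tr\mathcal R(z)|\le C\ell\,|z|^2/(\Re z)^3 .
\]
The Helffer--Sj\"ostrand formula, with an almost analytic extension of order
three, then gives
\[
 \Big|\sum_\alpha\mult(\alpha)\varphi(\alpha)-\E\sum_j\varphi(\lambda_j)\Big|
 \le C\ell\|\varphi\|_{C^4}
\]
for every smooth $\varphi$ supported in $[-5,5]$. Let $\varphi(s)$ be
$\frac12\log(1+t^2s^2)$ times a fixed smooth cutoff with values in $[0,1]$ that
equals one on $[-4,4]$. The first sum equals $\log\E D(t)$, the second is at
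most $\log D(t)$, and $\|\varphi\|_{C^4}\le Ct^2$. This proves the claim.

Finally, $t\Gamma'(t)=\tr\{N(t)-\E W(t)\}\le\cE$. So \eqref{eq:gap} gives
\[
 \Lambda\le C+Ct^2\ell+C\cE\log(1/t)\qquad(0<t\le1).
\]
Take $t^2=\min(1,c\Lambda/\ell)$ with $c$ small.
\end{proof}

As an example, let the rows have independent coordinates in
$\ell^2(\mathbb N)$, distributed as a centered $x$ of variance one. Suppose
$\PP(|x|>s)\asymp s^{-\beta}$ for large $s$, with $2<\beta<4$. The off-diagonal
part of $\|PX_i\|^2$ contributes $O(1/k)$ to $\delta_k$. For independent
centered variables, truncation at one gives
$\E\psi(\sum V_j)\le C\sum\E\psi(V_j)$. So the diagonal part contributes at
most $Ck\,\E\psi((x^2-1)/k)\asymp k^{1-\beta/2}$. With probability of the same
order, one of the first $k$ coordinates has square above $2k$. Hence
$\delta_k\asymp k^{1-\beta/2}$ for large $k$, and
$\cE\asymp\ell\asymp\Lambda\asymp d^{2-\beta/2}$. Here the implied constants
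depend on the law of $x$.

\subsection{Optimality of the two moduli}
\begin{proof}[Proof of Theorem~\ref{thm:count}\textup{(i)}]
Take standard Gaussian rows in $\mathbb R^r$. Multiply each of the first $r$
rows independently by $0$ or $\sqrt2$, with equal probabilities. Then
$d^2\eps\le2r^2+d\sqrt{2r}\le4r^2$. Let $Q$ project onto the first $r$
coordinates and let $K$ be invertible. By \eqref{eq:mean} there are $r$ nonzero
roots, whereas $\E\rank A\le r/2$. Use $s=0$ for $\mathcal K$ and $t\to\infty$
for $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\textup{(ii)}]
Deleting a row through $Q$ if necessary, assume that $d$ is even and $Q=I$. On
$n$ temporal coordinates take $K=(Y-Y^{\T})/(2n)$, where $Y$ is an independent
standard Gaussian matrix. The Gram matrix $XX^{\T}/n$ tends to $I$ in
probability by \eqref{eq:qc}. Hence $A$ converges in law to a Gaussian skew
matrix with entries of variance $1/2$. Let $\nn_\infty$ be its counting
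function. Also $\sum\sigma_j^2\to1/4$ and $\max\sigma_j\to0$ in probability. By
\eqref{eq:mean}, the roots attached to $K$ converge to deterministic limits,
with counting function $\bar\nn_\infty$. Lower semicontinuity and Jensen's
inequality give
\[
 \sup_K\E\mathcal K\ge\E\sup_s|\nn_\infty-\bar\nn_\infty|
 \ge\tfrac12\E\sup_s|\nn_\infty-\E\nn_\infty| .
\]

Counted once for each pair, the limiting singular values form a determinantal
process on $(0,\infty)$ \cite[Chapter~13]{Mehta}. Its projection kernel is
$\mathsf k(x,y)=\mathsf k_d(x,y)+\mathsf k_d(x,-y)$, where $\mathsf k_d$ is the
kernel of the first $d$ Hermite functions. The Christoffel--Darboux formula and
the Hermite asymptotics in \cite[Section~8.22]{Sz} give, for $|x|,|y|\le3$,
\[
 (x-y)\mathsf k_d(x,y)=\pi^{-1}\sin(\sqrt{2d}\,(x-y))+O(d^{-1/2}).
\]
For an interval $I\subset[1,2]$ of length $d^{-1/4}$, the number of points in
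$I$ therefore has variance
\[
 v^2=\int_I\int_{I^c}\mathsf k^2\ge
 \int_{d^{-1/2}}^{d^{-1/4}}\frac{\sin^2(\sqrt{2d}\,s)}{2\pi^2s}\,ds-C\ge c\log d .
\]

This number is a sum of independent Bernoulli variables \cite{HKPV}. By
Kolmogorov's lower exponential inequality \cite[Lemma~8.1]{LT}, it exceeds its
mean by $xv$ with probability at least $e^{-x^2}$ whenever $C\le x\le cv$.
Taking $x$ to be a small multiple of $\sqrt{\log d}$ gives an excess of
$c\log d$ with probability at least $d^{-1/8}$. Counts in disjoint sets are
negatively associated \cite{Lyons}. The probability that none of
$\lfloor d^{1/4}\rfloor$ disjoint intervals has such an excess is therefore at
most $(1-d^{-1/8})^{\lfloor d^{1/4}\rfloor}$, which tends to zero. An excess in
one interval forces $|\nn_\infty-\E\nn_\infty|\ge c\log d$ at one of its
endpoints.
\end{proof}

\end{document}
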